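# Generalized Degrees of Freedom of Noncoherent Relay Networks and the Entropy Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized degrees of freedom (gDoF) of block-fading relay networks with one source and one destination, arbitrary link strengths, and no knowledge of the fading at any node. If the destination knows the fading, the gDoF is a minimum cut. We show that without this knowledge it is governed by the cone of entropy vectors. For coherence time $T=2$, we determine the gDoF of every layered network as the value of an explicit linear program over the closure of that cone. For every $T\ge2$, we show that the cone cannot be avoided. From any index coding problem we build an eight-hop network of single-antenna nodes that reaches a prescribed gDoF exactly when the index coding problem is solvable. Hence, for each fixed $T\ge2$, it is undecidable whether a network reaches a given gDoF, and whether it reaches the gDoF of its cut-set bound. There is also a fixed topology whose gDoF is not piecewise linear in the link exponents.

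## I. Introduction

Marzetta and Hochwald [2] studied the multiple-antenna channel whose fading is constant for $T$ symbols and unknown at both ends. Zheng and Tse [3] found its degrees of freedom when the links are identically distributed. For $T=1$ the capacity grows at most double logarithmically with the signal-to-noise ratio ($\mathsf{SNR}$), for single channels [4] and for networks [5]. The interesting range is therefore $T\ge2$.

The links of a network seldom have comparable strengths. The gDoF [6] accounts for this by giving each link its own power of $\mathsf{SNR}$. Sebastian and Diggavi [1] brought this measure to the noncoherent setting. They solved channels with a single antenna at one end, and a symmetric $2\times2$ channel. Their stated aim was a theory of noncoherent networks, whose cuts are channels of this kind.

The coherent version of that theory is due to Avestimehr, Diggavi and Tse [7]. When the destination knows the channels, every single-source, single-destination Gaussian network achieves its cut-set bound to within a constant. The bound need not be exact [8], but it gives the gDoF, which is piecewise linear in the exponents.

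Noncoherent results have been confined to particular topologies. They include the single relay [9], [10], the two-user multiple-access channel [11], and achievable schemes for the interference channel [13]. The closest work is [12], which finds the gDoF of the two-relay diamond network by meeting a bound of cut-set type. To our knowledge, it has remained open whether a counterpart of [7] holds for general noncoherent networks.

### A. Contributions and Outline

Theorem 1 gives an inner bound for every layered network and every $T\ge2$, and shows that it is exact for $T=2$. At that coherence time the network behaves like a deterministic one. A receiver learns a prefix of its strongest incoming string, and the prefix grows when the interferers agree with that string.

Theorem 2 shows that the need to agree can encode any index coding problem, for every $T\ge2$. Its key step is Lemma 8. We take the $2\times2$ channel of [1], place its antennas at different relays, and limit the rate leaving one of the receivers. Full rate is then possible only if the two transmitters hold the same information. Corollary 3 draws the consequences, using theorems of Yashfe [14] and Matúš [15] on the entropy cone.

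Several ideas come from earlier work. Entropy cones describe multi-source network coding [16], [17], whose solvability is undecidable [18]. Matroids can be encoded in index coding [19], [20]. Index coding also appears in wireless networks with many messages [21]. In wired networks, an adversary can make a single unicast as hard as multiple unicast [22]. Charging relays for the mutual information between their inputs goes back to work on diamond networks such as [23]. The new point here is that unknown Rayleigh fading alone creates this difficulty, with one message and at the level of the pre-log.

**Outline:** Section II gives the notation and the model. Section III states the results, and Section IV proves them. Section V concludes. Three lemmas on entropy vectors are proved in the Appendices.

## II. Notation and system model

### A. Notational Conventions

Logarithms are to base 2. We write
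$$L=\log\mathsf{SNR},\qquad \Lambda=(T-1)L,\qquad [k]=\{1,\dots,k\}.$$
Signals are row vectors. The matrix $\Pi_z$ projects onto the orthogonal complement of $z$. If $z=0$, we use the complement of $(1,0,\dots,0)$.

For a code with $n$ fading blocks, $\bar H=H/n$ and $\bar I=I/n$. The bracket $\langle\cdot\rangle$ denotes the expectation of a per-block quantity, averaged over the blocks. We write $a\lesssim b$ for $a\le b+O(\log L)$, with a constant that depends only on the network and $T$.

The entropy vector of finitely valued random variables $(U_e)_{e\in\mathcal E}$ is $f(S)=H(U_S)$, for $S\subseteq\mathcal E$. The closure $\bar\Gamma^*_{\mathcal E}$ of the set of entropy vectors is a convex cone [24]. It therefore contains all nonnegative multiples of conditional entropy vectors $S\mapsto H(U_S\mid\Xi)$. We put $f(e\mid S)=f(S\cup\{e\})-f(S)$.

### B. System Model

A *layered network* has a finite set $\mathcal V$ of full-duplex, single-antenna nodes, arranged in layers $0,1,\dots$. The source $s$ is alone in the first layer and the destination $d$ is alone in the last. Each link $u\to v$ joins a layer to the next and has an exponent $\gamma_{vu}\ge0$. Every node other than $s$ has an incoming link. The largest exponent is $\gamma^*$.

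In each block, node $u$ sends $X_u\in\mathbb C^T$ and node $v$ receives
$$Y_v=\sum_{u\to v}g_{vu}X_u+Z_v,\qquad g_{vu}\sim\mathcal{CN}(0,\mathsf{SNR}^{\gamma_{vu}}),\quad Z_v\sim\mathcal{CN}(0,I_T).\tag{1}$$
The gains and noises are independent across links, nodes and blocks. No node knows them. The source encodes a uniform message $M$. Each relay symbol is a function of the symbols that the relay received earlier. Every node satisfies $\langle\|X_u\|^2\rangle\le T$.

Let $C$ be the capacity per symbol, and let $\mathrm{gDoF}=\limsup_{\mathsf{SNR}\to\infty}C/L$. Our inner bounds hold for the $\liminf$, so all results hold under either convention.

Delaying layer $l$ by $l$ blocks makes any code causal from block to block. Hence $C$ is at most the cut-set bound
$$\frac1T\sup_{p(X)}\ \min_{\Omega:\ s\in\Omega,\ d\notin\Omega}I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c}),\tag{2}$$
where the supremum is over all joint laws of one block of inputs that meet the power constraints.

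## III. Main results

### A. Layered Networks

We first define a deterministic model in the spirit of [7]. Think of each node as sending a string of digits of length $\gamma^*$, which describes the direction of its signal.

A *mode* $\theta$ has two parts:

- a power back-off $\alpha_u\in[0,\gamma^*]$ for each node;
- an agreement depth $\phi_{uw}=\phi_{wu}\in[0,\gamma^*]$ for each pair of nodes in the same layer, with $\phi_{uu}=\gamma^*$ and $\phi_{uw}\ge\min(\phi_{uu'},\phi_{u'w})$.

The strings of $u$ and $w$ must agree up to depth $\phi_{uw}$.

For $v\ne s$, let $u_v$ maximize $\gamma_{vu}-\alpha_u$ over the links $u\to v$, with ties broken in a fixed order. Put
$$\lambda_v=(\gamma_{vu_v}-\alpha_{u_v})^+,\qquad \mu_v=\max_{u\to v}\,(\gamma_{vu}-\alpha_u-\phi_{uu_v})^+,\qquad \tau_v=\lambda_v-\mu_v.\tag{3}$$
Node $v$ hears the string of $u_v$ up to depth $\tau_v$.

At depth $t\in(0,\gamma^*]$, the relation $\phi_{uw}\ge t$ splits each layer into classes. The digit of a class $S$ is heard by the set $R=\{v:u_v\in S,\ \tau_v\ge t\}$. We call the pair $e=(S,R)$ the *type* of that digit. Let $\mathcal T$ be the set of all pairs of nonempty subsets of consecutive layers, and let $\mathcal T_v=\{(S,R)\in\mathcal T:v\in R\}$.

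The depths at which a type $e$ occurs form an interval. Call its length $\ell_e(\theta)$, and let $\mathcal P$ be the closed convex hull of the vectors $\ell(\theta)$. The map $\theta\mapsto\ell(\theta)$ is affine on each of finitely many sets defined by linear inequalities. So $\mathcal P$ is a polytope, and it is computable when the exponents are rational. Define
$$\begin{aligned}\Phi=\max\quad& f(\mathcal T_d)\\ \text{subject to}\quad&\ell\in\mathcal P,\qquad f\in\bar\Gamma^*_{\mathcal T},\\ &f(e)\le\ell_e\quad\text{for all }e\in\mathcal T,\\ &f(e\mid\mathcal T_u)=0\quad\text{for all }e=(S,R)\in\mathcal T\text{ and }u\in S\setminus\{s\}.\end{aligned}\tag{4}$$
The last constraint says that a relay can send only what it can compute from what it hears.

**Theorem 1.** *For every layered network and every $T\ge2$,*
$$\mathrm{gDoF}\ge(1-1/T)\,\Phi.$$
*For $T=2$, the ratio $C/L$ converges to $\Phi/2$.*

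*Proof idea.* The inner bound sends one pilot per block and writes the digits into the remaining symbols. The outer bound reads digits from the signal directions of an arbitrary code. See Sections IV-B and IV-C.

For example, take the $2\times2$ channel of [1], with direct exponents $\gamma_D$ and cross exponents $\gamma_{CL}\le\gamma_D$. If the transmitters agree to depth $\gamma_{CL}$, each receiver hears to depth $\gamma_D$. The total length is $2\gamma_D-\gamma_{CL}$, which matches the result of [1] for $T=2$. In a network, such agreement requires two different relays to know the same data.

### B. Networks That Encode Index Coding

An *index coding problem* $\mathcal I$ has $k$ messages of sizes $r_1,\dots,r_k\ge0$, and $m$ receivers. Receiver $j$ wants message $i(j)$ and knows the messages in a set $K_j\not\ni i(j)$. Every message is wanted by some receiver.

Let $b(t)$ be the least number of broadcast bits that lets every receiver decode without error when message $i$ has $\lfloor tr_i\rfloor$ bits. The *broadcast rate* is $\beta^*=\liminf_{t\to\infty}b(t)/t$.

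Call $J\subseteq[k]$ *independent* if each $i\in J$ is wanted by a receiver $j$ with $K_j\cap J=\emptyset$. Let $\beta_0$ be the largest total size of an independent set.

For $\beta\ge0$, Table I defines a network $\mathcal N(\mathcal I,\beta)$. The links marked $\gamma^*$ are called *strong*. A strong link that skips layers is replaced by a path of strong links through new nodes. We set
$$D=2\sum_{i}r_i+\sum_{j}r_{i(j)},\qquad\gamma^*=|\mathcal V|\,(D+\beta).$$

**Table I.** The network $\mathcal N(\mathcal I,\beta)$, with $i\in[k]$ and $j\in[m]$.

| Layer | Node | Nodes heard (exponent) |
|---|---|---|
| 1 | $\mathsf a'_i,\ \mathsf b'_i,\ \mathsf c'_j$ | $s$ $(\gamma^*)$ |
| 2 | $\mathsf a_i$ | $\mathsf a'_i$ $(r_i)$ |
| 2 | $\mathsf b_i$ | $\mathsf b'_i$ $(r_i)$ |
| 2 | $\mathsf c_j$ | $\mathsf c'_j$ $(r_{i(j)})$ |
| 3 | $\mathsf w'$ | all $\mathsf a_i$ $(\gamma^*)$ |
| 4 | $\mathsf w$ | $\mathsf w'$ $(\beta)$ |
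| 5 | $\mathsf x_i$ | $\mathsf a_i$ and $\mathsf b_i$ $(\gamma^*)$ |
| 5 | $\mathsf y_j$ | $\mathsf c_j$, $\mathsf w$, and all $\mathsf a_l$ with $l\in K_j$ $(\gamma^*)$ |
| 6 | $\mathsf p_i$ | $\mathsf x_i$ $(2r_i)$; all $\mathsf y_j$ with $i(j)=i$ $(r_i)$ |
| 6 | $\mathsf q_j$ | $\mathsf y_j$ $(2r_{i(j)})$; $\mathsf x_{i(j)}$ $(r_{i(j)})$ |
| 7 | $\mathsf e_j$ | $\mathsf q_j$ $(r_{i(j)})$ |
| 8 | $d$ | all $\mathsf p_i$ and $\mathsf e_j$ $(\gamma^*)$ |

**Theorem 2.** *Let $T\ge2$, and consider $\mathcal N(\mathcal I,\beta)$.*

*(a) If $\beta\ge\beta^*$, then $\mathrm{gDoF}=(1-1/T)D$.*

*(b) If $\beta<\beta^*$, then*
$$\mathrm{gDoF}\le\Big(1-\frac1T\Big)\Big(D-\frac{\beta^*-\beta}{1+2mT^2}\Big).\tag{5}$$

*(c) If $\beta\ge\beta_0$, then the cut-set bound (2) has gDoF $(1-1/T)D$.*

*Proof idea.* To reach $(1-1/T)D$, the links into layer 2 must carry independent data at full rate. The nodes $\mathsf p_i$ and $\mathsf e_j$ must also receive at full rate. This forces $\mathsf y_j$ to align with $\mathsf x_{i(j)}$, so it must know the data of $\mathsf a_{i(j)}$. It can learn that data only from its side information and from $\mathsf w$. See Sections IV-D to IV-F.

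For a small example, take two messages of size 1. One receiver wants message 1 and knows message 2. The other wants message 2 and knows nothing. Then $\beta_0=1$ and $\beta^*=2$. With $\beta=1$, the gap between the cut-set bound and the capacity grows in proportion to $\log\mathsf{SNR}$.

### C. Consequences

**Corollary 3.** *Fix any $T\ge2$.*

*(a) No algorithm decides, given an eight-hop layered network with integer exponents and a rational $q$, whether $\mathrm{gDoF}\ge q$.*

*(b) No algorithm decides whether such a network achieves the gDoF of its cut-set bound.*

*(c) There is a fixed topology whose gDoF is not a piecewise linear function of the exponents with finitely many pieces.*

The proof is in Section IV-G.

Part (a) rules out any formula for the capacity, accurate to $o(\log\mathsf{SNR})$, whose pre-log can be evaluated exactly by an algorithm. This includes any finite linear program that can be written down effectively from the network.

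The corollary concerns exact values. For approximation, (5) and a search over $\beta$ show that an algorithm approximating the gDoF to any requested accuracy would do the same for the broadcast rate of index coding.

## IV. Analysis

### A. Mathematical Preliminaries

**Lemma 4** (Li and El Gamal [25, Theorem 1 and its conditional form]). *Let $X,Y,V$ take values in Polish spaces, with $I(X;Y\mid V)<\infty$. Then $Y$ can be represented as a function of $(X,V,\zeta)$, where $\zeta$ is independent of $(X,V)$ and*
$$H(Y\mid V,\zeta)\le I(X;Y\mid V)+\log\big(I(X;Y\mid V)+1\big)+4.$$

The next bound is in the spirit of [4].

**Lemma 5.** *Let $\mathbf X$ denote all signals sent by one layer over $n$ blocks. Let $Y$ be the signal received by a node $v$ of the next layer. In each block put $\Sigma=\sum_{u\to v}\mathsf{SNR}^{\gamma_{vu}}X_u^\dagger X_u$. Then*
$$\bar I(\mathbf X;Y)\lesssim\big\langle T\log(1+\operatorname{tr}\Sigma)-\log\det(I+\Sigma)\big\rangle.\tag{6}$$
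*If $V$ is a function of $\mathbf X$ that determines a vector $z$ in each block, then*
$$\bar I(\mathbf X;Y\mid V)\lesssim\big\langle\log(1+\operatorname{tr}\Sigma)+(T-1)\log(1+\operatorname{tr}\Sigma\Pi_z)-\log\det(I+\Sigma)\big\rangle.\tag{7}$$
*Moreover, whenever $\Sigma\succeq z^\dagger z+\Sigma'$ with $\Sigma'\succeq0$,*
$$\det(I+\Sigma)\ge1+\operatorname{tr}\Sigma,\qquad\det(I+\Sigma)\ge(1+\|z\|^2)(1+\operatorname{tr}\Sigma'\Pi_z).\tag{8}$$

*Proof.* For a random $U\in\mathbb C^q$, let $\kappa=\lceil\log(1+\|U\|^2)\rceil$. Given $\kappa$, the vector lies in a ball of volume at most $(\pi2^\kappa)^q$. Also $H(\kappa)\le\log(e(1+\mathbb E\kappa))$. Hence
$$h(U)\le q\,\mathbb E\log(1+\|U\|^2)+\log(1+\mathbb E\kappa)+O(1).$$

For (6), apply this to each block of $Y$. For (7), apply it to the components of $Y$ along $z$ and orthogonal to $z$, in an orthonormal basis determined by $V$. In both cases, bound the first term by Jensen's inequality given $\mathbf X$. The second term averages to $O(\log L)$, by concavity and the power constraint. Now subtract
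$$h(Y\mid\mathbf X)/n=\langle\log\det(\pi e(I+\Sigma))\rangle.$$

The first inequality in (8) follows by expanding in eigenvalues. For the second, put $K=I+z^\dagger z$. Then $\det(K+\Sigma')\ge\det K\,(1+\operatorname{tr}\Sigma'K^{-1})$ and $K^{-1}\succeq\Pi_z$. ∎

By (6) and (8), a node that hears a single link of exponent $c$ has $\bar I(\mathbf X;Y)\lesssim c\Lambda$.

The next two lemmas use standard devices. The first conditions away a small amount of missing information, as in [26]. The second covers the message space by translates of a code, as in [27]. Their proofs are in Appendices A and B.

**Lemma 6.** *Let $f\in\bar\Gamma^*_{\mathcal E}$ and $\mathcal F\subseteq\mathcal E$. Let $\mathcal D$ be a finite list of pairs $(e,S)$, and put $\Delta=\sum_{(e,S)\in\mathcal D}f(e\mid S)$. For every $\epsilon>0$ and all large $t$, there is a set $\mathcal C$ of words $(c_e)_{e\in\mathcal E}$, where $c_e$ has $\lfloor t(f(e)-\epsilon)^+\rfloor$ bits, with the following properties.*

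1. *$\log|\mathcal C|\ge t\,(f(\mathcal F)-\Delta-O(\epsilon))$.*
2. *On $\mathcal C$, the component $c_e$ is a function of $c_S$ for every $(e,S)\in\mathcal D$.*
3. *On $\mathcal C$, the components $c_{\mathcal F}$ determine the word.*

**Lemma 7.** *Every $f\in\bar\Gamma^*_{[k]}$ with $f(i)\le r_i$ for all $i$ satisfies*
$$\beta^*\le\sum_ir_i-f([k])+\sum_jf(i(j)\mid K_j).\tag{9}$$
*Equality holds for some such $f$ in which all the terms $f(i(j)\mid K_j)$ vanish.*

### B. Inner Bound for Layered Networks

Fix a feasible point $(\ell,f)$ of (4), and fix $\epsilon>0$. Choose finitely many modes and rational time shares whose average length vector is within $\epsilon$ of $\ell$.

*Signals.* In a given mode, let $0=t_0<t_1<\dots<t_b=\gamma^*$ consist of $0$ and all the values $\phi_{uw}$ and $\tau_v$. Classes and types are constant on each interval $(t_{a-1},t_a]$.

Each class $S$ of interval $a$ sends a symbol $\omega_{a,S}\in\mathbb C^{T-1}$. Its $2(T-1)$ real coordinates are nonnegative integers below $\mathsf{SNR}^{(t_a-t_{a-1})/2-\epsilon}$. The symbol thus carries at least $(t_a-t_{a-1}-2\epsilon)\Lambda$ bits. A class that no node hears sends zero. If $S_a(u)$ is the class of $u$, then node $u$ transmits
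$$X_u=\mathsf{SNR}^{-\alpha_u/2}\,(1,\xi_u),\qquad\xi_u=\sum_a\mathsf{SNR}^{(\epsilon-t_a)/2}\,\omega_{a,S_a(u)}.\tag{10}$$

The $a$th term of $\xi_u$ has norm $O(\mathsf{SNR}^{-(t_{a-1}+\epsilon)/2})$. For large $\mathsf{SNR}$, this gives three facts.

- The power constraint holds.
- $\|\xi_u-\xi_w\|^2=O(\mathsf{SNR}^{-\phi_{uw}})$.
- Two choices of symbols that first differ in interval $a$ give values of $\xi_u$ at distance at least $\frac12\mathsf{SNR}^{(\epsilon-t_a)/2}$.

*Reception.* Let $\tau_v>0$, and split $Y_v=(Y',Y'')$ with $Y'\in\mathbb C$. As in [12], the receiver divides by its pilot observation $Y'$. This is Gaussian with variance at least $\mathsf{SNR}^{\lambda_v}$. With $Z_v=(Z',Z'')$,
$$Y''-Y'\xi_{u_v}=\sum_{u\to v}g_{vu}\mathsf{SNR}^{-\alpha_u/2}(\xi_u-\xi_{u_v})+Z''-Z'\xi_{u_v}.$$
This vector has mean square $O(\mathsf{SNR}^{\mu_v})$. Hence
$$\|Y''/Y'-\xi_{u_v}\|\le\mathsf{SNR}^{-\tau_v/2+\epsilon/4}$$
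with probability tending to one, uniformly in the symbols. On this event, $v$ recovers all symbols of $u_v$ with $t_a\le\tau_v$.

*Coding.* Fix $\mathsf{SNR}$ so large that the failure probability is below $\epsilon/2$. Given the inputs, failures are independent across blocks. Protect each symbol stream by a code that corrects a fraction $\epsilon$ of errors. By the Gilbert–Varshamov bound, this costs a fraction $2\epsilon$ of the rate and one bit per symbol. Each type $e=(S,R)$ then delivers $n(\ell_e-O(\epsilon))^+\Lambda$ bits reliably to all nodes of $R$ as $n\to\infty$, provided that all nodes of $S$ encode the same bits.

Apply Lemma 6 with $t=n\Lambda$, with $\mathcal F=\mathcal T_d$, and with a suitable multiple of $\epsilon$. Let $\mathcal D$ consist of the pairs $(e,\mathcal T_u)$ in (4), so that $\Delta=0$.

The source maps its message to a word of $\mathcal C$. Each node sends the components $c_e$ of the types in which it is a sender. A relay can compute these by property 2, and the destination recovers the word by property 3. Successive layers work on successive messages in a pipeline. The rate per symbol is $(f(\mathcal T_d)-O(\epsilon))\Lambda/T$. Letting $\epsilon\to0$ proves the inner bound. ∎

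### C. Outer Bound for $T=2$

For each $\mathsf{SNR}$, take a code whose rate is within one bit of capacity. Take it long enough that Fano's inequality gives $\bar H(M\mid Y_d)\lesssim0$.

*Step 1: A tree of directions.* For nonzero $x,y\in\mathbb C^2$, let
$$\sigma(x,y)=\|x\Pi_y\|/\|x\|.$$
With this distance, the directions in $\mathbb C^2$ form a Euclidean sphere of diameter 1. Give the zero vector a fixed direction.

Project the faces of an inscribed cube onto the sphere, and subdivide them dyadically. This gives nested partitions with $6\cdot4^{k-1}$ cells at depth $k\ge1$. Depth 0 is the whole sphere. Cells at depth $k$ have diameter $O(2^{-k})$, and their boundaries lie on $O(2^k)$ great circles.

In a given block, let $\sigma_{uw}=\sigma(X_u,X_w)$. Let $k_{uw}\le\infty$ be the greatest depth at which the two directions share a cell. Then $\sigma_{uw}=O(2^{-k_{uw}})$.

For the reverse inequality we use the familiar device of a randomly shifted grid. Define
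$$\Delta_{uw}=\log^+\big(4^{-k_{uw}}\sigma_{uw}^{-2}\big),$$
with $\Delta_{uw}=0$ if $\sigma_{uw}=0$. Rotate the partitions uniformly at random. Two directions at distance $\sigma$ are separated at depth $k$ with probability $O(2^k\sigma)$. So $2^{k_{uw}}\sigma_{uw}<\eta$ has probability $O(\eta)$, and $\Delta_{uw}$ has mean $O(1)$. We may therefore fix a rotation for which $\sum_{u,w}\langle\Delta_{uw}\rangle=O(1)$.

*Step 2: Modes and digits.* Assign to each block the mode
$$\alpha_u=\min\big\{\gamma^*,\ \lceil\log^+\|X_u\|^{-2}\rceil/L\big\},\qquad\phi_{uw}=\min\{\gamma^*,\ 2k_{uw}/L\}.$$
Let $N=2+\sum_u\|X_u\|^2$, so that $\langle\log N\rangle=O(1)$. Then
$$\|X_u\|^2\le N\,\mathsf{SNR}^{-\alpha_u},\qquad\text{and}\qquad\|X_u\|^2\ge\mathsf{SNR}^{-\alpha_u}\ \text{ if }\alpha_u<\gamma^*.\tag{11}$$
Each parameter takes $O(L)$ values. So the sequence $\Theta$ of modes has $\bar H(\Theta)\lesssim0$.

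The $k$th digit of a node is the index of its cell at depth $k$ within the parent cell. For $2k/L\le\gamma^*$, give this digit the type that it has at depth $t=2k/L$. All nodes of a class have the same digit.

Let $U_e$ list the digits of type $e=(S,R)$ over all blocks. It is a function of $\Theta$ and the signal of any one node of $S$. A block contains $\ell_e(\theta)L/2+O(1)$ such digits. Each has four possible values, or six at depth 1. Thus
$$\bar H(U_e\mid\Theta)\lesssim\langle\ell_e\rangle L,\qquad\langle\ell\rangle\in\mathcal P.\tag{12}$$

*Step 3: A node learns only its prefix.* Fix $v\ne s$. Let $\mathbf X$ be the signals of the layer before $v$. Let $V_v$ consist of $U_{\mathcal T_v}$ and the mode parameters of that layer. Then $V_v$ is a function of $\mathbf X$. In each block it determines the cell of $X_{u_v}$ at depth $\lfloor\tau_vL/2\rfloor$. Choose a vector $z$ with its direction in that cell.

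By the triangle inequality, for every link $u\to v$,
$$\sigma(X_u,z)^2=O\big(\mathsf{SNR}^{-\phi_{uu_v}}+\mathsf{SNR}^{-\tau_v}\big).$$
With (3) and (11), this gives
$$1+\operatorname{tr}\Sigma=O(N\,\mathsf{SNR}^{\lambda_v}),\qquad1+\operatorname{tr}\Sigma\Pi_z=O(N\,\mathsf{SNR}^{\mu_v}).$$

We next bound the determinant from below. If $\mu_v=0$, then (8) and (11) give $\det(I+\Sigma)\ge\mathsf{SNR}^{\lambda_v}$. If $\mu_v>0$, let $u$ attain the maximum in (3). Then $u\ne u_v$, and each of $\alpha_u$, $\alpha_{u_v}$ and $\phi_{uu_v}$ is below $\gamma^*$. So (8) and (11) give
$$\det(I+\Sigma)\ge\mathsf{SNR}^{\lambda_v}\,\mathsf{SNR}^{\gamma_{vu}-\alpha_u}\sigma_{uu_v}^2\ge\mathsf{SNR}^{\lambda_v+\mu_v}\,2^{-\Delta_{uu_v}}.$$
Substituting in (7) yields
$$\bar I(\mathbf X;Y_v\mid V_v)\lesssim0.\tag{13}$$

*Step 4: An entropy vector.* Proceed layer by layer. Use Lemma 4 to generate each $Y_v$ from $\mathbf X$ and a fresh independent variable $\zeta_v$. This preserves the joint law of the message and all signals. By (13),
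$$\bar H(Y_v\mid V_v,\zeta_v)\lesssim0.$$

Let $\Xi=(\zeta_v)_v$, which is independent of $M$. A relay's signal is a function of what it receives. Hence, for $e=(S,R)$ and every relay $u\in S$,
$$\bar H(U_e\mid U_{\mathcal T_u},\Theta,\Xi)\le\bar H(Y_u\mid V_u,\zeta_u)\lesssim0.$$
At the destination,
$$\bar H(M)\lesssim\bar H(Y_d\mid\Xi)\lesssim\bar H(U_{\mathcal T_d}\mid\Theta,\Xi).$$

The vector $f(\mathcal A)=\bar H(U_{\mathcal A}\mid\Theta,\Xi)/L$ lies in $\bar\Gamma^*_{\mathcal T}$. By (12) and the bounds above, $(\langle\ell\rangle,f)$ meets the constraints of (4) up to $O(\log L/L)$. Its objective value is at least $2C/L-o(1)$. These points are bounded, and every limit point is feasible. Hence $\limsup C/L\le\Phi/2$, which completes the proof of Theorem 1. ∎

### D. Alignment Requires Common Information

Return to general $T\ge2$ and the network $\mathcal N(\mathcal I,\beta)$. Let $\mathbf X$ denote the signals sent by layer 5.

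**Lemma 8.** *Fix $j$, and put $i=i(j)$ and $r=r_i$. Let $x,y$ be the signals sent by $\mathsf x_i,\mathsf y_j$, and let $P,Q$ be the signals received by $\mathsf p_i,\mathsf q_j$. Suppose that $\Xi-\mathbf X-(P,Q)$ is a Markov chain. Then $\bar I(\mathbf X;P\mid\Xi)\lesssim2r\Lambda$. If, in addition,*
$$\bar I(\mathbf X;P\mid\Xi)\gtrsim(2r-\delta)\Lambda,\tag{14}$$
$$\bar I(\mathbf X;P\mid x)+\bar I(\mathbf X;Q\mid x)\gtrsim(r-\delta)\Lambda,\tag{15}$$
*then*
$$\bar I(x;y\mid\Xi)\gtrsim\big(r-(2T^2-2T+2)\delta\big)\Lambda.$$

*Proof.* By the Markov chain, removing $\Xi$ from the conditioning cannot decrease a mutual information between $\mathbf X$ and $P$.

Let $\rho=\mathsf{SNR}^r\ge1$. Let $y_l$ range over the signals of the nodes $\mathsf y_l$ with $i(l)=i$, one of which is $y$. In each block,
$$\Sigma_P=\rho^2x^\dagger x+\rho\sum_ly_l^\dagger y_l,\qquad\Sigma_Q=\rho^2y^\dagger y+\rho\,x^\dagger x.$$
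Put $N=1+\|x\|^2+\sum_l\|y_l\|^2$, so that $\langle\log N\rangle=O(1)$. Define
$$a=\langle\log(1+\rho\|x\|^2)\rangle,\qquad b=\langle\log(1+\rho\|y\|^2)\rangle,\qquad\psi=\Big\langle\log\Big(1+\rho\sum_l\|y_l\Pi_x\|^2\Big)\Big\rangle.$$
Here $a$ and $b$ measure power, and $\psi$ measures misalignment. Note that $a\lesssim rL$.

*Step 1: $x$ uses full power.* We have $1+\operatorname{tr}\Sigma_P\le N\rho(1+\rho\|x\|^2)$. So (6) and (8) give
$$\bar I(\mathbf X;P)\lesssim(T-1)(rL+a)\lesssim2r\Lambda.$$
This proves the first claim. With (14), it also gives
$$a\gtrsim(r-\delta)L.\tag{16}$$

*Step 2: The misalignment is small.* By Cauchy–Schwarz, $(1+\rho\|x\|^2)^2\le N(1+\rho^2\|x\|^2)$. So (8) gives $\langle\log\det(I+\Sigma_P)\rangle\gtrsim2a+\psi$. By (6),
$$\bar I(\mathbf X;P)\lesssim T(rL+a)-2a-\psi\lesssim2r\Lambda-\psi.$$
With (14), this gives
$$\psi\lesssim(T-1)\delta L.\tag{17}$$
Also, (7) with $z=x$, together with (8), gives
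$$\bar I(\mathbf X;P\mid x)\lesssim(T-1)\psi.\tag{18}$$

*Step 3: $y$ uses full power.* Let $\eta=\langle\log(1+\rho^2\|y\Pi_x\|^2)\rangle$, so that $\eta\le rL+\psi$. We have
$$1+\operatorname{tr}\Sigma_Q\le N\rho(1+\rho\|y\|^2),\qquad\langle\log\det(I+\Sigma_Q)\rangle\ge a+\eta.$$
So (7) with $z=x$ gives
$$\bar I(\mathbf X;Q\mid x)\lesssim rL+b-a+(T-2)\eta\le r\Lambda+b-a+(T-2)\psi.$$
Combining this with (15), (16) and (18), we obtain
$$b\gtrsim(r-T\delta)L-(2T-3)\psi.\tag{19}$$

*Step 4: $y$ predicts half of $P$.* Both $\|x\Pi_y\|^2\|y\|^2$ and $\|y\Pi_x\|^2\|x\|^2$ equal the Gram determinant of $x$ and $y$. Therefore
$$(1+\rho\|x\Pi_y\|^2)(1+\rho\|y\|^2)\le N\rho\,(1+\rho\|y\Pi_x\|^2).$$
Also $1+\operatorname{tr}\Sigma_P\Pi_y\le N\rho(1+\rho\|x\Pi_y\|^2)$. So (7) with $z=y$, together with (8), gives
$$\bar I(\mathbf X;P\mid y)\lesssim(T-1)(2rL+\psi-b).\tag{20}$$

*Step 5: Conclusion.* The chain rule gives $I(y;P\mid\Xi)\le I(x;y\mid\Xi)+I(y;P\mid x,\Xi)$. Hence
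$$\bar I(\mathbf X;P\mid\Xi)\le\bar I(x;y\mid\Xi)+\bar I(\mathbf X;P\mid x)+\bar I(\mathbf X;P\mid y).$$
Insert (14), (18) and (20), and then (19). This gives
$$\frac{\bar I(x;y\mid\Xi)}{T-1}\gtrsim b-2\psi-\delta L\gtrsim\big(r-(T+1)\delta\big)L-(2T-1)\psi.$$
The claim follows from (17), since $(T+1)+(2T-1)(T-1)=2T^2-2T+2$. ∎

### E. Outer Bound for $\mathcal N(\mathcal I,\beta)$

Choose codes as at the start of Section IV-C, and define $\delta$ by $\bar H(M)=(D-\delta)\Lambda$. Let $A_i,B_i,C_j,W,P_i,Q_j,E_j$ be the signals received by $\mathsf a_i,\mathsf b_i,\mathsf c_j,\mathsf w,\mathsf p_i,\mathsf q_j,\mathsf e_j$. A letter without a subscript denotes the whole family.

*Step 1: Removing the noise before layer 5.* Generate each of $A_i$, $B_i$, $C_j$ and $W$ from the input of its link by Lemma 4, using independent auxiliary variables. This preserves the joint law of all signals.

Let $\Xi$ consist of these auxiliary variables, together with the gains and noises at all nodes of layers 1 to 5 that hear strong links. Then $\Xi$ is independent of $M$ and of all later gains and noises. Given $\Xi$:

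- $A$, $B$ and $C$ are functions of $M$;
- $W$ is a function of $A$;
- the signal of $\mathsf x_i$ is a function of $(A_i,B_i)$;
- the signal of $\mathsf y_j$ is a function of $(A_{K_j},W,C_j)$.

*In the rest of this subsection, all entropies and mutual informations are conditioned on $\Xi$.* Lemmas 4 and 5 give
$$\bar H(A_i),\ \bar H(B_i)\lesssim r_i\Lambda,\qquad\bar H(C_j)\lesssim r_{i(j)}\Lambda,\qquad\bar H(W)\lesssim\beta\Lambda.\tag{21}$$

*Step 2: The source side.* Call the $A_i$, $B_i$ and $C_j$ *feeds*. Their exponents sum to $D$. The destination depends on $M$ only through the feeds, so $\bar H(A,B,C)\gtrsim(D-\delta)\Lambda$. By (21), $\delta\ge-o(1)$. For the same reason, any set of feeds with total exponent $c$ satisfies
$$\bar H(\text{these feeds}\mid\text{all other feeds})\gtrsim(c-\delta)\Lambda.\tag{22}$$

*Step 3: The destination side.* The destination also depends on $M$ only through $(P,E)$. These signals are independent of one another given $\mathbf X$. Hence
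$$(D-\delta)\Lambda\lesssim\sum_i\bar I(\mathbf X;P_i)+\sum_j\bar I(\mathbf X;E_j).$$
By Lemma 8, the $i$th term of the first sum is $\lesssim2r_i\Lambda$. By Lemma 5, the $j$th term of the second is $\lesssim r_{i(j)}\Lambda$. These bounds add to $D\Lambda$, so (14) holds for every $i$.

*Step 4: Private data.* Fix $j$, and use the notation $i,r,x,y$ of Lemma 8. Let $F$ denote all feeds other than $C_j$. Fano's inequality gives $\bar H(C_j\mid P,Q)\lesssim0$. Given $F$, only $P_i$ and $Q_j$ among the signals $(P,Q)$ depend on $C_j$. Also, $F$ determines $x$. By (22),
$$\begin{aligned}(r-\delta)\Lambda\lesssim\bar H(C_j\mid F)&\lesssim\bar I(C_j;P_i\mid F)+\bar I(C_j;Q_j\mid F)\\&\le\bar I(\mathbf X;P_i\mid x)+\bar I(\mathbf X;Q_j\mid x).\end{aligned}$$
Removing the conditioning on $\Xi$ cannot decrease the last two terms. This proves (15).

*Step 5: Decoding.* Put $G=(A_{K_j},W)$, which is a function of $A$. Data processing and the chain rule give
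$$\begin{aligned}\bar I(x;y)&\le\bar I(A_i,B_i;G,C_j)\\&=\bar H(A_i,B_i)+\bar H(C_j\mid G)-\bar H(A_i,B_i,C_j\mid G)\\&\le\bar H(A_i,B_i)+\bar H(C_j)-\bar H(A_i\mid G)-\bar H(B_i,C_j\mid A)\\&\lesssim(r+\delta)\Lambda-\bar H(A_i\mid G).\end{aligned}$$
The last line uses (21) and (22). Comparing with Lemma 8, we get
$$\bar H(A_{i(j)}\mid A_{K_j},W)\lesssim(2T^2-2T+3)\,\delta\Lambda.\tag{23}$$

*Step 6: An index code.* The vector $f(S)=\bar H(A_S\mid W)/\Lambda$ lies in $\bar\Gamma^*_{[k]}$. Let $\mathsf{SNR}\to\infty$ along a sequence that attains the gDoF. Pass to a subsequence on which $f$ converges. In the limit, $\mathrm{gDoF}=(1-1/T)(D-\delta)$ with $\delta\ge0$. By (21)–(23),
$$f(i)\le r_i,\qquad f([k])\ge\sum_ir_i-\delta-\beta,\qquad f(i(j)\mid K_j)\le2T^2\delta.$$
Lemma 7 now gives $\beta^*\le\beta+(1+2mT^2)\delta$. This proves Theorem 2(b). Since $\delta\ge0$, it also proves the outer bound in Theorem 2(a). ∎

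### F. Inner Bound and Cut-Set Bound for $\mathcal N(\mathcal I,\beta)$

Let $\mathcal S$ be the set of nodes whose outgoing links are strong. Let $\mathcal G_i=\{\mathsf x_i\}\cup\{\mathsf y_j:i(j)=i\}$.

For each $u\in\mathcal S$, define a mode as follows. The other nodes of $\mathcal S$ have back-off $\gamma^*$, and all remaining nodes have back-off 0. Distinct members of $\mathcal G_i$ agree to depth $r_i$. All other distinct nodes agree to depth 0.

Use these modes for equal shares of time. Formula (3) gives the average lengths in Table II.

**Table II.** Types and their average lengths.

| Type | Length | Data carried |
|---|---|---|
| a node of $\mathcal S$ and all nodes that hear it | at least $D+\beta$ | the data that the node forwards |
| the link into $\mathsf a_i$, $\mathsf b_i$, $\mathsf c_j$, $\mathsf w$ or $\mathsf e_j$ | its exponent | $A_i$, $B_i$, $C_j$, $W$ or $C_j$, respectively |
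| $(\mathcal G_i,\ \{\mathsf p_i\}\cup\{\mathsf q_j:i(j)=i\})$ | $r_i$ | $A_i$ |
| $(\{\mathsf x_i\},\{\mathsf p_i\})$ | $r_i$ | $B_i$ |
| $(\{\mathsf y_j\},\{\mathsf q_j\})$ | $r_{i(j)}$ | $C_j$ |

*Proof of Theorem 2(a).* Now let $A_i$, $B_i$ and $C_j$ be independent uniform strings of $\lfloor tr_i\rfloor$, $\lfloor tr_i\rfloor$ and $\lfloor tr_{i(j)}\rfloor$ bits. Let $W$ be the broadcast of an optimal index code for $A$. Assign the data as in Table II, and assign constants to all other types.

Each $\mathsf y_j$ can compute $A_{i(j)}$ from $(W,A_{K_j})$. The other senders receive their data directly, except $\mathsf w'$, which computes $W$ from $A$. The destination receives $(A,B,C)$.

Divide the entropy vector of this assignment by $t$. Take a limit point along a sequence with $b(t)/t\to\beta^*\le\beta$. It is feasible in (4) and has value $D$. Theorem 1 gives the inner bound. ∎

*Proof of Theorem 2(c).* The cut consisting of layers 0 and 1 has value $\lesssim D\Lambda$, by Lemma 5.

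For the reverse bound, draw one of the modes above uniformly at random, and send (10) with independent uniform symbols. Say that a type $(S,R)$ *crosses* $\Omega$ if $S\subseteq\Omega$ and $R\not\subseteq\Omega$. Conditioning on the mode cannot increase the mutual information in (2). Given the mode, the symbols of crossing types are independent of $X_{\Omega^c}$. They can be recovered from $Y_{\Omega^c}$ with probability tending to one. By Fano's inequality, it suffices to show that the crossing types have total length at least $D$ for every cut.

This is clear if a strong link leaves $\Omega$, so suppose that none does. Then layer 1 lies in $\Omega$, and all $\mathsf p_i$ and $\mathsf e_j$ lie outside it. We count three disjoint groups of types.

- For each $i$, the path $\mathsf b'_i,\mathsf b_i,\mathsf x_i,\mathsf p_i$ leaves $\Omega$ through a type of length $r_i$.
- For each $j$, the path $\mathsf c'_j,\mathsf c_j,\mathsf y_j,\mathsf q_j,\mathsf e_j$ leaves $\Omega$ through a type of length $r_{i(j)}$.
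- For each $i$ with $\mathsf a_i\notin\Omega$ or $\mathcal G_i\subseteq\Omega$, a type that carries $A_i$ crosses. It has length $r_i$.

Let $J$ be the set of indices not covered by the third group. If $J$ is empty, we are done. For $i\in J$, both $\mathsf a_i$ and $\mathsf x_i$ lie in $\Omega$. So some $\mathsf y_j$ with $i(j)=i$ lies outside $\Omega$. Then $\mathsf w$ and all $\mathsf a_l$ with $l\in K_j$ lie outside $\Omega$, while $\mathsf w'$ lies inside.

Thus $K_j\cap J=\emptyset$, and $J$ is independent. The link $\mathsf w'\to\mathsf w$ crosses, and its length is $\beta\ge\beta_0\ge\sum_{i\in J}r_i$. ∎

### G. Proof of Corollary 3

We use two published results.

- It is undecidable, given $\nu$ and an integer vector $f_0$, whether $f_0\in\bar\Gamma^*_{[\nu]}$ [14, Theorem 1].
- The cone $\bar\Gamma^*_{[4]}$ is not polyhedral [15].

A *polymatroid* is a monotone submodular set function that vanishes on the empty set. Every vector in $\bar\Gamma^*_{[\nu]}$ is a polymatroid, and being a polymatroid is decidable. The next lemma adapts the encodings of [17], [19], [20]. It is proved in Appendix C.

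**Lemma 9.** *For $\nu\ge2$ and a polymatroid $f_0$ on $[\nu]$, one can construct an index coding problem $\mathcal I$ and a number $\beta\ge\beta_0$ such that*
$$\beta\ge\beta^*\iff f_0\in\bar\Gamma^*_{[\nu]}.$$
*The demands and side information depend only on $\nu$. The message sizes and $\beta$ are linear forms in $f_0$ with integer coefficients.*

By Theorem 2, the cut-set bound of the resulting network has gDoF $(1-1/T)D$. The network achieves this value exactly when $f_0\in\bar\Gamma^*_{[\nu]}$. Its exponents are integers when $f_0$ is integral. This proves parts (a) and (b).

For part (c), take $\nu=4$. The topology is then fixed, and $D$ and all the exponents are linear in $f_0$. Suppose that the gDoF were affine on each of finitely many sets defined by linear inequalities. The polymatroids with $\mathrm{gDoF}=(1-1/T)D$ would then form a finite union of such sets. But they form $\bar\Gamma^*_{[4]}$. A closed convex set that is such a union is a polyhedron, which contradicts [15]. ∎

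## V. Conclusions

We determined the gDoF of all layered noncoherent relay networks with $T=2$ in terms of the entropy cone. For every $T\ge2$, we showed that these networks contain index coding. The max-flow min-cut theory of coherent networks therefore has no exact noncoherent counterpart. The obstacle is that relays gain by aligning their signals, and they can align only on data that they share.

Our characterization does not cover $T\ge3$. There a receiver can resolve several directions at once, and we do not claim that the inner bound of Theorem 1 is tight. It also does not cover networks that are not layered. The undecidability results apply to every class that contains the networks of Table I. Exact computable formulas must therefore be sought for classes that exclude them.

## Appendix A: Proof of Lemma 6

Choose random variables whose entropy vector is within $\epsilon$ of $f$ in every coordinate. Take $t$ independent copies, rounding $t$ to an integer. Call a realization $(c_e)$ *typical* if, for each $S$, the probability of $c_S$ is within a factor $2^{2\epsilon t}$ of $2^{-tf(S)}$. The typical set has probability tending to one. On it:

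- $c_e$ takes at most $2^{t(f(e)+2\epsilon)}$ values, so it can be written with $\lceil t(f(e)+2\epsilon)\rceil$ bits;
- given $c_S$, the component $c_e$ takes at most $2^{t(f(e\mid S)+4\epsilon)}$ values;
- $c_{\mathcal F}$ takes at least $\frac12\,2^{t(f(\mathcal F)-2\epsilon)}$ values.

Keep one typical word for each value of $c_{\mathcal F}$. Give each word a label with two parts. The first records, for every $(e,S)\in\mathcal D$, the rank of $c_e$ among the values compatible with $c_S$. The second records the bits of each $c_e$ beyond the allowed length.

There are at most $2^{t(\Delta+O(\epsilon))}$ labels. Keep the words with the most common label, and delete their excess bits, which are now constant. The remaining words have the three required properties. ∎

## Appendix B: Proof of Lemma 7

Apply Lemma 6 with $\mathcal F=[k]$ and the pairs $(i(j),K_j)$. Pad the words with zeros, so that $\mathcal C$ lies in the message space $\{0,1\}^N$, where $N=\sum_i\lfloor tr_i\rfloor$.

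Take $\lceil(N+1)2^N/|\mathcal C|\rceil$ uniformly random translates of $\mathcal C$. The expected number of uncovered points is at most $2^Ne^{-(N+1)}<1$. So some choice of translates covers the space. The sender broadcasts the index of a translate that contains the messages. Each receiver subtracts the shift and decodes by property 2. The broadcast has $N-\log|\mathcal C|+O(\log t)$ bits. Letting $t\to\infty$ and then $\epsilon\to0$ gives (9).

Conversely, let $A$ be uniform messages and let $W$ be the broadcast of an optimal code. Consider the vectors $S\mapsto H(A_S\mid W)/t$ along a sequence with $b(t)/t\to\beta^*$. Any limit point $f$ satisfies
$$f(i)\le r_i,\qquad f(i(j)\mid K_j)=0,\qquad f([k])\ge\sum_ir_i-\beta^*.$$
Together with (9), this gives equality. ∎

## Appendix C: Proof of Lemma 9

For each nonempty $S\subseteq[\nu]$, create a message $z_S$ of size $f_0(S)$ and a message $z'_S$ of size $f_0([\nu])-f_0(S)$. Put $\mathcal Z_S=\{z_{\{i\}}:i\in S\}$. There are two kinds of receivers.

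1. For $|S|\ge2$ and $i\in S$, a receiver knows $z_S$ and wants $z_{\{i\}}$.
2. For each nonempty $S$ and each message outside $\mathcal Z_S\cup\{z'_S\}$, a receiver knows $\mathcal Z_S\cup\{z'_S\}$ and wants that message.

Since $\nu\ge2$, every message is wanted. Let $\beta$ be the total size of all messages minus $f_0([\nu])$.

*The inequality $\beta\ge\beta_0$.* Let $J$ be independent. We show that the messages outside $J$ have total size at least $f_0([\nu])$. This is clear if $z_{[\nu]}\notin J$. Otherwise, note that only receivers of the second kind want $z_{[\nu]}$. So some $\mathcal Z_S\cup\{z'_S\}$ lies outside $J$. Its size is at least $f_0([\nu])$, by subadditivity of $f_0$.

*Suppose that $\beta\ge\beta^*$.* Take the vector $f$ that gives equality in Lemma 7. Its value on the set of all messages is at least $f_0([\nu])$. The receivers of the first kind give
$$f(\mathcal Z_S)\le f(z_S)\le f_0(S).$$
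The receivers of the second kind give
$$f_0([\nu])\le f(\mathcal Z_S)+f(z'_S)\le f(\mathcal Z_S)+f_0([\nu])-f_0(S).$$
Hence $f(\mathcal Z_S)=f_0(S)$ for all $S$. So $f_0$ is a restriction of $f$, and it lies in $\bar\Gamma^*_{[\nu]}$.

*Suppose that $f_0\in\bar\Gamma^*_{[\nu]}$.* Take $U_1,\dots,U_\nu$ with entropy vector within $\epsilon$ of $f_0$, and take $t$ independent copies. Assign $U_S^t$ to $z_S$. Assign to $z'_S$ a Slepian–Wolf description of $U^t_{[\nu]}$ for a decoder that knows $U_S^t$, at rate $H(U_{[\nu]}\mid U_S)+\epsilon$.

Divide the entropy vector of these variables by $t$. Let $t\to\infty$ and then $\epsilon\to0$ along convergent subsequences. In the limit, the value on each message is at most its size, and the value on the set of all messages is $f_0([\nu])$. All the conditional terms in (9) vanish, by Fano's inequality. Hence (9) gives $\beta^*\le\beta$. ∎
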